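\documentclass[aps,prd,amsmath,amssymb,twocolumn,10pt]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\Ecm}{E_{c.m.}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Unbounded Collision Energy in Superspinning Kerr Geometry of Arbitrary Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider two particles that fall from rest at infinity into the Kerr geometry with $a>M$, and find the least upper bound of their center of mass energy at every point of the region $r>0$. No restriction is placed on the orbits or on the spin. On a surface of constant $r$ the bound is an elementary function of $r$ and $a$. It diverges as $r^{-1/2}$ at the ring singularity for every $a>M$, so the nearly extremal spin required by the known mechanisms is not necessary. We also find the exact limit on the energy that one collision can send to infinity, which diverges as $r^{-1}$ at every such spin. These collisions occur without any preparation of the orbits in a cold isotropic gas. For a constant cross-section, the rate of collisions above a given center of mass energy falls as its sixth power. The rate of annihilation photons above a given energy falls as its third power, and asymptotically more than $88\%$ of them escape. Both coefficients are obtained in closed form. Our bounds also show that, at a fixed spin, the collision energy can diverge only where the curvature does.
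\end{abstract}

\maketitle

\section{Introduction}

Laboratory colliders reach energies of order $10$ TeV, and it is natural to ask whether the gravity of a compact object can do better. Ba\~nados, Silk and West (BSW) showed that two particles falling into an extremal Kerr black hole can collide with arbitrarily large center of mass energy \cite{BSW}. Their process needs a spin very close to the extremal value and a tuned angular momentum for one particle \cite{Berti}. The energy that reaches infinity exceeds the input by only about an order of magnitude \cite{Schnittman}.

The superspinning Kerr geometry, whose spin parameter $a$ exceeds its mass $M$, has no horizon. It has been proposed as the exterior of a compact object in string theory \cite{Gimon}. Patil and Joshi observed that a particle falling along its axis turns back and can meet a second particle head on \cite{PJ1}. For particles of mass $m$ released from far away they found $\Ecm^2=4m^2/\epsilon$, where $\epsilon=1-M/a$. The process was extended to the equatorial plane \cite{PJ2}, and by Stuchl\'{\i}k and Schee to other latitudes \cite{SS}. Patil, Harada, Nakao, Joshi and Kimura then showed that the products can escape with energies of order $m\epsilon^{-1/2}$ \cite{PHNJK}.

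All these collisions take place near $r=M$, and their energy is large only if $\epsilon$ is small. An energy of $10^4m$ already requires $\epsilon$ of order $10^{-8}$ to $10^{-6}$. Near-extremality has accordingly been regarded as necessary in the Kerr geometry \cite{SBS,An}.

In this work we show that it is not necessary. We maximize the center of mass energy over all pairs of geodesics that start from rest at infinity, at an arbitrary point and for an arbitrary $a>M$. The answer is Eq.~\eq{main}, with the closed form \eq{closed}. Besides the known divergence at $r=M$ as $\epsilon\to0$, it has a second one at the ring singularity, which is present for every $a>M$. The second divergence is missed by axial orbits, which stay away from the ring, and by equatorial orbits, which end on it if they come close. It is produced by slightly inclined orbits, which are deflected just before they reach the ring.

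We then obtain the exact limit \eq{etaclosed} on the efficiency of energy extraction, and the rates \eq{rate} and \eq{spectrum} at which an isotropic gas produces such collisions and such debris. Throughout, the particles are test particles on a fixed background.

Section II describes the geometry and Section III finds the velocities that can be reached from infinity. Section IV derives the largest collision energy, and Section V gives a simple pair of orbits with unbounded energy. Section VI treats the energy carried to infinity. We compare with earlier mechanisms in Section VII. Sections VIII and IX deal with the gas and its radiation, and Section X contains concluding remarks.

\section{Kerr spacetime in the Carter frame}

We use geometric units with $M=1$ and assume $a>1$. In Boyer-Lindquist coordinates the metric is
\begin{align}
ds^2={}&-\frac{\Delta}{\Sigma}\left(dt-a\sin^2\theta\,d\phi\right)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2\nonumber\\
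&+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2,
\label{metric}
\end{align}
where $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=(r-1)^2+a^2-1>0$. The ring singularity is at $\Sigma=0$. We define $h$ and the lapse $\alpha$ by
\be
h=\frac{r}{\Sigma},\qquad
\frac{1}{\alpha^2}=-g^{tt}=1+\frac{2h(r^2+a^2)}{\Delta}.
\label{lapse}
\ee
Since $g_{tt}=2h-1$, the ergoregion is the set $h>1/2$. We work in the region $r>0$, where $t$ is a time function and there are no closed causal curves.

The four squares in \eq{metric}, in the order written, define the orthonormal Carter frame $e_0,e_1,e_2,e_3$. A geodesic of mass $\mu$ has conserved energy $E=-p_t$, angular momentum $L=p_\phi$ and Carter constant $Q$. With $K=Q+(aE-L)^2$, its frame components are \cite{Carter}
\begin{align}
p^{(0)}&=\frac{P}{\sqrt{\Sigma\Delta}},&
p^{(1)}&=\pm\sqrt{\frac{R}{\Sigma\Delta}},\nonumber\\
p^{(3)}&=-\frac{D}{\sqrt\Sigma},&
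p^{(2)}&=\pm\sqrt{\frac{\Theta}{\Sigma}},
\label{frame}
\end{align}
where
\begin{align}
P&=E(r^2+a^2)-aL,\qquad D=aE\sin\theta-\frac{L}{\sin\theta},\nonumber\\
R&=P^2-\Delta(\mu^2r^2+K),\nonumber\\
\Theta&=K-D^2-\mu^2a^2\cos^2\theta .
\label{PDRT}
\end{align}
The momentum is future directed when $P>0$. The radial motion is confined to $R\geq0$, and a simple zero of $R$ is a turning point. We shall use the following consequences of \eq{PDRT}:
\begin{align}
&E\Sigma=P-aD\sin\theta,\qquad R|_{r=0}=-a^2Q,\label{ids}\\
&Q=\Theta+\cos^2\theta\left[a^2(\mu^2-E^2)+\frac{L^2}{\sin^2\theta}\right].\label{Q}
\end{align}
We write $\mathbf v=(p^{(1)},p^{(2)})=|\mathbf v|(\cos\chi,\sin\chi)$, so that $\chi=0$ is the outward radial direction.

\section{Geodesic motion at arbitrary latitude}

Fix a collision point $(r,\theta)$ with $r>0$. For the colliding particles we use the four-velocity $U$ and constants per unit mass, so that $\mu=E=1$. We call $U$ \emph{admissible} if its geodesic, followed into the past, reaches infinity without leaving $r>0$. Any two admissible velocities at the same event describe a possible collision.

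Let $\ell=-L/\sin\theta$, which is positive for retrograde orbits. At the collision point
\begin{align}
P&=r^2+a^2+a\ell\sin\theta,\qquad D=a\sin\theta+\ell,\nonumber\\
Q&=\Theta+\ell^2\cos^2\theta .
\label{PDl}
\end{align}
On the axis we take $e_2,e_3$ to be any transverse orthonormal pair and define $\ell$ through $D$. The formulas below then hold there also.

From now on $\theta$ and $\Theta$ denote values at the collision point, and $s$ denotes the radius elsewhere on the orbit. We put $\Sigma(s)=s^2+a^2\cos^2\theta$. Substituting \eq{PDl} in \eq{PDRT} gives
\begin{align}
R(s)&=V(s,\ell)-\Theta\,\Delta(s),\label{RV}\\
V(s,\ell)&=2s(s^2+a^2)+4a\ell s\sin\theta-\ell^2[\Sigma(s)-2s].\nonumber
\end{align}
If $\Sigma(s)\leq2s$, then $V(s,\ell)>0$ for all $\ell\geq0$. If $\Sigma(s)>2s$, then $V$ is positive for $0\leq\ell<\lambda(s)$ and negative for $\ell>\lambda(s)$, where
\be
\lambda(s)=\frac{2as\sin\theta+\sqrt{2s\,\Sigma(s)\Delta(s)}}{\Sigma(s)-2s}.
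\ee
This function is positive, and it diverges as $s\to\infty$ and where $\Sigma(s)\to2s$. It therefore has a positive minimum
\be
\ell_*(r,\theta)=\min\{\lambda(s):\ s\geq r,\ \Sigma(s)>2s\}.
\label{lstar}
\ee

A particle coming from infinity has crossed every radius $s\geq r$, so that $V(s,\ell)\geq R(s)\geq0$ there. Thus every admissible velocity satisfies
\be
\ell\leq\ell_* .
\label{nec}
\ee

For a converse, let $0\leq\ell<\ell_*$. The function $V/\Delta$ is then positive on $[r,\infty)$ and tends to infinity, so it has a positive minimum. Choose $\Theta>0$ below this minimum, and different from the finitely many critical values of the rational function $V/\Delta$. Then $R>0$ on $[r,\infty)$, while $R(0)=-a^2Q<0$. The largest zero of $R$ lies in $(0,r)$, and it is simple by the choice of $\Theta$. The orbit thus comes from infinity, turns at a positive radius and goes back. It follows that \emph{for every $0\leq\ell<\ell_*$ there is a $\Theta$ for which $\mathbf v$ and $-\mathbf v$ are both admissible}.

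\section{Particle acceleration at arbitrary spin}

For two particles of mass $m$ we have $\Ecm^2=2m^2(1+\gamma)$ with $\gamma=-U_1\cdot U_2$. From \eq{frame} and \eq{PDl},
\be
\gamma=B(\ell_1,\ell_2)-\mathbf v_1\cdot\mathbf v_2,
\label{gamma}
\ee
where $B(\ell_1,\ell_2)=U_1^{(0)}U_2^{(0)}-U_1^{(3)}U_2^{(3)}$ is given by
\begin{align}
B(\ell_1,\ell_2)=1&+\frac{2h}{\Delta}\left[r^2+a^2+a(\ell_1+\ell_2)\sin\theta\right]\nonumber\\
&+\frac{2h-1}{\Delta}\,\ell_1\ell_2 .
\label{B}
\end{align}
We abbreviate $B(\ell,\ell)$ to $B(\ell)$. Then
\be
B(\ell)=1+|\mathbf v|^2=1+\frac{V(r,\ell)}{\Sigma\Delta},\qquad B(0)=\frac1{\alpha^2}.
\label{Bdiag}
\ee
Define
\be
\ell_0=\frac{2ha\sin\theta}{1-2h}\quad\text{if }h<\tfrac12,
\ee
and $\ell_0=\infty$ otherwise. The slope of $B(\ell_1,\ell_2)$ in $\ell_1$ is $[2ha\sin\theta+(2h-1)\ell_2]/\Delta$. It is nonnegative for $0\leq\ell_2\leq\ell_0$, and it vanishes at $\ell_2=\ell_0$ when $\ell_0$ is finite. In that case $B(\ell)$ has its maximum at $\ell_0$, and $B(\ell_0)=1/(1-2h)$. Hence the maximum of $B(\ell)$ on $[0,\ell_*]$ is taken at
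\be
\bar\ell=\min(\ell_*,\ell_0).
\ee

To bound $\Ecm$ from above we introduce an observer. Let $\bar P$ and $\bar D$ be the values \eq{PDl} for $\ell=\bar\ell$, and put
\be
W=\frac{1}{\sqrt{B(\bar\ell)}}\left(\frac{\bar P}{\sqrt{\Sigma\Delta}}\,e_0-\frac{\bar D}{\sqrt\Sigma}\,e_3\right).
\ee
This is a future directed unit timelike vector. For any admissible $U$,
\be
-W\cdot U=\frac{B(\ell,\bar\ell)}{\sqrt{B(\bar\ell)}}\leq\sqrt{B(\bar\ell)}.
\ee
Indeed, if $\bar\ell=\ell_*$ then $B(\ell,\bar\ell)$ is nondecreasing in $\ell$ and \eq{nec} applies. If $\bar\ell=\ell_0$ it does not depend on $\ell$. The center of mass energy cannot exceed the total energy measured by $W$, and so $\Ecm\leq2m\sqrt{B(\bar\ell)}$.

To bound it from below, take the two admissible velocities with equal $\ell$ and opposite $\mathbf v$ found in Section III. By \eq{gamma} and \eq{Bdiag} they collide with
\be
\Ecm^2=4m^2B(\ell),
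\label{pair}
\ee
whatever the value of $\Theta$. We may let $\ell\to\bar\ell$. Therefore \emph{at every point with $r>0$, and for every $a>1$, the least upper bound of the center of mass energy is given by}
\be
E_{max}^2(r,\theta)=4m^2B(\bar\ell)=4m^2\max_{0\leq\ell\leq\ell_*}B(\ell).
\label{main}
\ee

This can be evaluated in the equatorial plane. Put
\be
b=1+\sqrt{1+a},\qquad \kappa=\frac{b^2}{a}=\frac{b}{b-2},
\ee
so that $a+2b=b^2$ and $1<\kappa<3+2\sqrt2$. The radius $b^2$ is that of the retrograde marginally bound circular orbit \cite{BPT}. For $\theta=\pi/2$,
\be
V(s,2b)=2s(s-b^2)^2 .
\ee
Hence $\ell_*\geq2b$, with equality for $r\leq b^2$. Also $\ell_0=2a/(r-2)$ for $r>2$, and this is at least $2b$ exactly when $r\leq b$. So $\bar\ell=2b$ for $r\leq b$ and $\bar\ell=\ell_0$ for $r\geq b$.

For $\ell\geq0$, both $V(s,\ell)$ and $B(\ell)$ are nondecreasing functions of $\sin\theta$ at fixed radius, and therefore so are $\ell_*$ and $E_{max}$. The least upper bound over the whole surface of constant $r$ is thus the equatorial one,
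\be
\frac{E_{max}^2(r)}{4m^2}=
\begin{cases}
1+\dfrac{2(b^2-r)^2}{r\,\Delta}, & 0<r\leq b,\\[3mm]
\dfrac{r}{r-2}, & r\geq b.
\end{cases}
\label{closed}
\ee
In particular, for every fixed $a>1$,
\be
\lim_{r\to0}\ r\,E_{max}^2(r)=8\kappa^2m^2 .
\label{ring}
\ee
The collision energy is unbounded however far the geometry is from extremality.

We can also say exactly where large energies are possible. For $r\leq b$ we have $\bar\ell\leq2b$ at all latitudes, and \eq{B} gives $B(\bar\ell)\leq1+2h(r^2+b^4)/\Delta$. For $r\geq b$ we have $1-2h\geq1-2/b=1/\kappa$, and so $B(\bar\ell)\leq1/(1-2h)\leq1+2\kappa h$. In both cases $B(\bar\ell)\leq\kappa^2/\alpha^2$. Together with $B(\bar\ell)\geq B(0)$ this gives, at every point,
\be
\frac{2m}{\alpha}\leq E_{max}(r,\theta)\leq\frac{2\kappa m}{\alpha}.
\label{twosided}
\ee
Since $1\leq(r^2+a^2)/\Delta\leq1/\epsilon$, the lapse obeys
\be
1+2h\leq\frac{1}{\alpha^2}\leq1+\frac{2h}{\epsilon}.
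\label{lapsebound}
\ee
Thus at fixed spin $E_{max}$ diverges if and only if $h\to\infty$. As $h\leq\Sigma^{-1/2}$, this happens only at the ring.

\section{Collider experiment near the ring}

The orbits used above may pass much closer to the ring than the collision point. We now give orbits for which the collision point is the point of closest approach.

Take $\theta=\pi/2$ and $L=0$. Then $\Theta=Q$ and
\be
R(s)=\Delta(s)\,[q(s)-Q],\qquad q(s)=\frac{2s(s^2+a^2)}{\Delta(s)} .
\ee
The derivative $q'$ is positive on $(0,1]$, and $q(s)>2s\geq2$ for $s\geq1$. Moreover $q(1/3)<5/3$ for all $a>1$. So if $r\leq1/3$ and $Q=q(r)$, the radius $r$ is the largest zero of $R$, and it is simple.

We release two particles with these constants as mirror images of each other in the equatorial plane, in such a way that they cross this plane at their turning point. One arrives from above and the other from below. They collide with
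\be
\Ecm^2=4m^2\left[1+\frac{2(r^2+a^2)}{r\,\Delta}\right]>\frac{8m^2}{r}.
\label{mirror}
\ee
The energy is selected by the choice of $Q$, which is close to $2r$ for small $r$. Nothing is required of the spin.

The same arrangement works for any fixed $0\leq\ell<2b$ once $r$ is small enough. Indeed $V(s,\ell)/\Delta(s)$ vanishes at $s=0$ with positive slope, is positive for $s>0$, and tends to infinity. By \eq{pair} these mirror pairs have $r\Ecm^2\to8m^2(1+\ell/a)^2$, and $1+\ell/a\to\kappa$ as $\ell\to2b$. Suppose then that the Kerr metric holds only for $r\geq r_c$, with $r_c$ small, and that some other structure replaces the singularity. The energy $2\sqrt2\,\kappa m/\sqrt{r_c}$ is still available to leading order, from orbits that never enter the core.

\section{Energy carried to infinity}

A large center of mass energy does not by itself imply energetic debris. We define the efficiency of a collision as $\eta=E_3/2m$, where $E_3$ is the conserved energy of one product that escapes. Outside the ergoregion no product has negative energy, so $\eta\leq1$.

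Inside the ergoregion we use the Wald inequality \cite{Wald} in the collisional form given by Tanatarov and Zaslavskii \cite{TZ}. We recall the argument, which allows any number of products with any masses. In the center of mass frame the vector $\partial_t$ has time component $2m/\Ecm$ and a spatial part of length
\be
\xi=\sqrt{2h-1+4m^2/\Ecm^2}\ \geq\ 2m/\Ecm .
\label{xi}
\ee
Suppose that a product has energy $e$ in this frame. Its own four-momentum and the sum of the others are both causal, so its spatial momentum is at most $\min(e,\Ecm-e)$. Hence $E_3\leq2me/\Ecm+\xi\min(e,\Ecm-e)$, which is largest at $e=\Ecm/2$. With \eq{main} we get
\be
\eta\leq\frac12\left[1+\sqrt{1+(2h-1)B(\bar\ell)}\right].
\label{eta}
\ee

To show that this is sharp we need a condition for escape. Consider a photon emitted at $r>0$ with $0<\sqrt K\leq2E$, and put $w(s)=P(s)-\sqrt{K\Delta(s)}$. Then
\be
w'(s)=2Es-\sqrt K\,\frac{s-1}{\sqrt{\Delta(s)}}>0\quad\text{for }s>0,
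\ee
because the last fraction is nonpositive for $s\leq1$ and less than one for $s>1$. Also $w(r)\geq0$ and $R=w\,(w+2\sqrt{K\Delta})$. So $R>0$ for all $s>r$, and a zero of $w$ is a simple zero of $R$. If $Q>0$, then $w(0)=a(aE-L-\sqrt K)<0$, and an ingoing photon turns at a positive radius. We conclude that \emph{a photon with $0<\sqrt K\leq2E$ escapes, without meeting $r=0$, if it is not initially ingoing or if $Q>0$}.

Now take the pair \eq{pair}, whose total momentum is $2m(U^{(0)}e_0+U^{(3)}e_3)$. It can annihilate into two photons with momenta
\be
p_\pm=m\left(U^{(0)}\pm U^{(3)}\right)(e_0\pm e_3).
\ee
By \eq{ids} their energies are
\be
E_\pm=m\left(U^{(0)}\pm U^{(3)}\right)\frac{\sqrt\Delta\pm a\sin\theta}{\sqrt\Sigma}.
\ee
We have $E_++E_-=2m$, $E_+E_-=m^2(1-2h)B(\ell)$ and $E_+>0$. Therefore $E_+/2m$ equals the right side of \eq{eta} with $\bar\ell$ replaced by $\ell$. This photon has no radial velocity, and $E_+/\sqrt K=(\sqrt\Delta+a\sin\theta)/\Sigma$. It escapes whenever
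\be
\Sigma\leq2\left(\sqrt\Delta+a\sin\theta\right).
\label{esc}
\ee
Letting $\ell\to\bar\ell$, we see that \eq{eta} is the least upper bound at every point of the ergoregion where \eq{esc} holds.

In the equatorial plane \eq{esc} holds for all $r<2$, since $\sqrt\Delta+a>|r-1|+1\geq r>r^2/2$. At fixed $r$ the right side of \eq{eta} is largest in this plane. We insert \eq{closed} and use the identity
\be
r\Delta+(2-r)(b^2-r)^2=2b^2(b-r)^2 .
\ee
\emph{The least upper bound of the efficiency on a surface of constant $r<2$ is then}
\be
\eta_{max}(r)=\frac12+\frac{b\,(b-r)}{r\sqrt\Delta}.
\label{etaclosed}
\ee
It equals one at $r=2$ and behaves as $\kappa/r$ when $r\to0$. A single collision of two particles from rest at infinity therefore has unbounded efficiency for every $a>1$.

\section{Comparison with earlier acceleration mechanisms}

On the axis $\ell_0=0$, and \eq{main} reduces to $E_{max}=2m/\alpha$ with $\alpha^2=1-2r/(r^2+a^2)$. This is the energy found in \cite{PJ1}, which is thus optimal for collisions on the axis. By \eq{pair} with $\ell=0$, the same energy $2m/\alpha$ is available at every point. The lapse is small on the axis only if $\epsilon$ is small, but it tends to zero along the equator as $r\to0$ for any spin.

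At $r=1$ and for $\epsilon\to0$, Eqs.~\eq{closed} and \eq{etaclosed} give
\be
E_{max}^2\simeq\frac{(48+32\sqrt2)\,m^2}{\epsilon},\qquad
\eta_{max}\simeq\frac{1+\sqrt2}{\sqrt\epsilon}.
\ee
The coefficient in $\Ecm^2$ is $4$ for the axial orbits of \cite{PJ1} and at most $16$ for the equatorial orbits of \cite{PJ2}. The value $48+32\sqrt2$ is what the near-extremal formula of \cite{SS,SBS} gives if both particles have the limiting retrograde angular momentum. Our derivation shows that it can be approached and cannot be exceeded. The power $\epsilon^{-1/2}$ in the efficiency is that of \cite{PHNJK}, and the coefficient above is its optimal value at this radius. Unlike those results, \eq{closed} and \eq{etaclosed} are exact for all spins and contain the divergence at the ring.

Some ingredients of that divergence are known. Zaslavskii showed for general metrics that a small lapse favors energetic head-on collisions \cite{Z1}, and that rapid frame dragging permits debris of unbounded energy \cite{Z2}. To apply these ideas one must find particles from infinity that actually meet head on. Grib and Pavlov examined equatorial particles falling onto the Kerr ring, inside a black hole, and found that their collision energy stays finite \cite{GP}. This agrees with the next section, where the divergent term vanishes for parallel $\mathbf v_1$ and $\mathbf v_2$.

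The closest analogue we know is due to An and Gao \cite{An}. They found a divergent energy at the naked singularity of the five-dimensional Myers-Perry solution, for any spin above the bound, using a particle with critical angular momentum that turns back at the singularity. In four dimensions the particle is turned back by a small positive Carter constant, and its angular momentum may lie anywhere in a finite interval.

\section{Rate of collisions in a cold gas}

The tuning of the spin has been replaced by a condition on the orbits, namely that $Q$ be small. We now compute how often this condition is met when the orbits are not prepared.

We consider a collisionless gas of identical particles with distribution function $f=F\,\delta(E-1)$ on admissible velocities and $f=0$ on all others. Here $F$ is a constant, and the particle current is $\int fU\,d^3U/U^{(0)}$. This is a stationary solution of the Vlasov equation. It models a slow isotropic gas of density $n$ and speed $v_\infty\ll1$ far from the center, with $F=n/(4\pi v_\infty)$. Distributions depending only on $E$ at infinity are standard in kinetic accretion theory \cite{Mach}. We take a constant cross-section $\sigma$ and work to first order in it.

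The Jacobian of $(P,D)$ with respect to $(E,\ell)$ is $\Sigma$. It follows from \eq{frame} that $d^3U/U^{(0)}=dE\,d\ell\,d\chi/\sqrt\Delta$. With $k=1+\ell/a$, the number of collisions per unit time $t$ and per proper volume element $d\mathcal V=\Sigma\sin\theta\,dr\,d\theta\,d\phi$ of the four-volume $dt\,d\mathcal V$ is
\be
\frac{\sigma a^2F^2}{2\Delta}\int\sqrt{\gamma^2-1}\;dk_1\,d\chi_1\,dk_2\,d\chi_2,
\label{density}
\ee
where both velocities range over the admissible set.

By \eq{twosided} and \eq{lapsebound} we have $\gamma\leq C(1+h)$, where $C$ denotes constants depending only on $a$. Energetic collisions therefore occur only at large $h$. For $h\geq1$ we use coordinates $h$ and $\psi$, with $|\psi|<\pi/2$, defined by
\be
r=\frac{\cos^2\psi}{h},\qquad a\cos\theta=\frac{\cos\psi\sin\psi}{h}.
\label{coords}
\ee
Then $\sqrt\Sigma=\cos\psi/h$, and after integration over $\phi$,
\be
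d\mathcal V=\frac{2\pi}{a}\,\cos^4\psi\;d\psi\,\frac{dh}{h^5}.
\label{vol}
\ee
In this region $r\leq1$ and $\sin^2\theta\geq3/4$. The conditions $P>0$ and $\ell\leq2b$ thus confine $k$ to a fixed bounded interval.

Let $h\to\infty$ with $\psi$, $k\neq0$ and $\chi$ fixed. Then $P\to a^2k$, so only $k>0$ is future directed. From \eq{B} and \eq{gamma},
\be
\frac{|\mathbf v|^2}{h}\to2k^2,\qquad
\frac\gamma h\to\beta\equiv4k_1k_2\sin^2\frac{\chi_1-\chi_2}{2}.
\label{limit}
\ee
Also $\Theta\leq\Sigma|\mathbf v|^2=O(r)$. The coefficients of the cubic \eq{RV} therefore converge to those of
\be
s\left(2s^2-\ell^2s+2a^2k^2\right).
\ee
The bracket is positive for all $s\geq0$ exactly when $a(k-1)^2<4k$. Since $\kappa+1/\kappa=2+4/a$, this means
\be
1/\kappa<k<\kappa .
\label{window}
\ee

If $k>0$ lies outside the closure of this interval, then $R(\ell^2/4)<0$ for large $h$, and the velocity is not admissible. If $k$ lies inside it, there is a $\delta>0$ such that, for large $h$, $R'>0$ on $[0,\delta]$ and $R>0$ on $[\delta,\infty)$. For $\sin\chi\neq0$ we also have $R(0)=-a^2Q<0$. So $R$ has exactly one positive zero, which is simple, and the velocity is admissible. Apart from a set of measure zero, the admissible set thus converges to \eq{window} with $\chi$ arbitrary.

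Let $\Gamma(\cE)$ be the number of collisions per unit $t$ with $\Ecm>\cE$, that is with $\gamma>\gamma_0=\cE^2/2m^2-1$. We integrate \eq{density} against \eq{vol} and substitute $h=\gamma_0z$. After multiplication by $\gamma_0^3$, the integrand is bounded by a constant times $z^{-4}$ and vanishes for $z<1/C$. The other variables have bounded ranges. By dominated convergence we may use \eq{limit} and \eq{window}. Since $\int\cos^4\psi\,d\psi=3\pi/8$, we obtain
\be
\gamma_0^3\,\Gamma\to\frac{3\pi^2\sigma F^2}{8a}\int dk_1d\chi_1dk_2d\chi_2\;\beta\int_{1/\beta}^\infty\frac{dz}{z^4}.
\ee
The inner factor equals $\beta^4/3$, and the mean value of $\sin^8$ is $35/128$. Defining
\be
J_n=\int_{1/\kappa}^{\kappa}k^n\,dk=\frac{\kappa^{n+1}-\kappa^{-n-1}}{n+1},
\ee
we find, as $\cE\to\infty$,
\be
\Gamma(\cE)\sim\frac{280\pi^4}{a}\,\sigma F^2J_4^2\left(\frac m\cE\right)^6 .
\label{rate}
\ee
Here $\sim$ means that the ratio of the two sides tends to one. The rate has no cutoff in energy, and its exponent is the same for all $a>1$.

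\section{Possible observational implications}

As in \cite{PHNJK}, suppose that each collision yields two photons, emitted isotropically in the center of mass frame. By \eq{xi}, the conserved energy of each is uniformly distributed between $m-E_*$ and $m+E_*$, where
\be
E_*^2=m^2+\tfrac14(2h-1)\Ecm^2 .
\ee
For $\cE>m$, the mean number of photons with $E>\cE$ per collision is $\max\{0,\,1-(\cE-m)/E_*\}$. We have $E_*\leq Cm(1+h)$, and $E_*/(mh)\to\sqrt\beta$ in the limit \eq{limit}.

Let $N(\cE)$ be the number of such photons produced per unit $t$. We substitute $h=z\cE/m$, and dominated convergence applies as before. The inner factor is now
\be
\beta\int_{1/\sqrt\beta}^\infty\left(1-\frac{1}{z\sqrt\beta}\right)\frac{dz}{z^4}=\frac{\beta^{5/2}}{12},
\ee
and the mean value of $|\sin|^5$ is $16/(15\pi)$. This gives
\be
N(\cE)\sim\frac{64\pi^3}{15a}\,\sigma F^2J_{5/2}^2\left(\frac m\cE\right)^3 .
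\label{spectrum}
\ee

We next show that most of these photons escape. The component $p^{(0)}$ of a photon is at most that of the total momentum. Hence
\be
K=\Theta+D^2\leq\Sigma\,\big(p^{(0)}\big)^2\leq\frac{m^2(P_1+P_2)^2}{\Delta}\leq Cm^2 .
\label{Kbound}
\ee
The condition $0<\sqrt K\leq2E$ of Section VI therefore holds with probability one when $\cE$ is large. It remains to examine the sign of $Q$. For a photon, \eq{Q} can be written as
\be
Q=\Theta+\cos^2\theta\left(D^2-2aED\sin\theta-a^2E^2\cos^2\theta\right).
\ee
The null condition $\Sigma|\mathbf v|^2=P^2/\Delta-D^2$ and \eq{ids} give
\be
\Delta|\mathbf v|^2=E^2\Sigma+2aED\sin\theta+(2h-1)D^2 .
\ee
In the ergoregion it follows that $Q\geq\Theta-\Delta|\mathbf v|^2\cos^2\theta$. There $\Delta\leq a^2$, and $a^2\cos^2\theta=\Sigma\sin^2\psi$ by \eq{coords}. Thus
\be
Q\geq\Sigma|\mathbf v|^2\left(\sin^2\chi-\sin^2\psi\right).
\ee
A photon can fail to escape only if its direction $\chi$ lies within an angle $|\psi|$ of the inward radial direction.

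Replacing the admissible set by \eq{window} changes the rates only by $o(\cE^{-3})$, again by dominated convergence. After this replacement, rotations of the $(e_1,e_2)$ plane preserve the distribution of the colliding particles, the law of emission and the vector $\partial_t$. The angle $\chi$ of a photon is then uniformly distributed at fixed position and energy, and the photon is lost with probability at most $|\psi|/\pi$. In the limit, $\psi$ has the weight $\cos^4\psi$ of \eq{vol}, and
\be
\frac{8}{3\pi}\int_{-\pi/2}^{\pi/2}\frac{|\psi|}{\pi}\cos^4\psi\,d\psi=\frac14-\frac{4}{3\pi^2}.
\ee
By stationarity, the rate $N_{esc}(\cE)\leq N(\cE)$ at which these photons reach infinity satisfies
\be
\liminf_{\cE\to\infty}\frac{N_{esc}(\cE)}{N(\cE)}\geq\frac34+\frac{4}{3\pi^2}>0.88 .
\ee
This holds whatever becomes of the photons that reach the disk $r=0$. The spectrum of \cite{PHNJK} ends at an energy of order $m\epsilon^{-1/2}$. The contribution of the ring is instead a power law with no end.

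The radiation is strongly beamed. At emission $P=O(m)$ and $Er^2=O(mhr^2)=O(m)$, so $aE-L=(P-Er^2)/a=O(m)$. Along the whole ray $|D|\leq\sqrt K=O(m)$, and $D\sin\theta=aE-L-aE\cos^2\theta$. Therefore
\be
L/E=a+O(m/E),\qquad \cos^2\theta=O(m/E).
\ee
The most energetic photons stay within an angle of order $\sqrt{m/E}$ of the equatorial plane, and their impact parameter measures the spin.

For an example take $a=2M$, so that $\kappa=2+\sqrt3$, and let particles of mass $1$ GeV collide at $r=10^{-6}M$. Equations \eq{closed} and \eq{etaclosed} allow a center of mass energy of about $10$ TeV and an escaping photon of about $7$ PeV. For $M=10^8M_\odot$ the curvature length $(r^3/M)^{1/2}$ there is about $150$ m, and the proper distance to the ring, $r^2/2a$, is about $4$ cm. Both are far above the Planck length. The Kerr metric must nevertheless hold very close to the ring for this process to operate.

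\section{Concluding remarks}

We have found the least upper bound of the collision energy of two particles falling from rest at infinity, at every point with $r>0$ of every superspinning Kerr geometry. We have also found the corresponding limit on the efficiency at every radius in the ergoregion. Both are unbounded for every $a>M$. An isotropic gas produces these collisions and their escaping debris at the power-law rates \eq{rate} and \eq{spectrum}.

The price of dropping near-extremality is proximity to the singularity, and \eq{twosided} shows that this price cannot be avoided for such particles. If the ring is replaced by a core, the power laws will be cut off at energies set by its size.

We have neglected self-gravity, radiation reaction and the depletion of the gas. We have also not addressed the formation of the background, which is linearly unstable in classical general relativity \cite{Dotti}. These effects will limit the energies in any real object, and our results do not determine where those limits lie.

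\end{document}
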